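# A short proof of the Laurençot–van Roessel theorem by comparison with the solution started from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and van Roessel proved that the coagulation–fragmentation equation with multiplicative coagulation and critical singular fragmentation has a mass-conserving solution for every initial condition of finite mass. They also determined its self-similar limit and the decay of its second moment. We give a short proof of the whole theorem. Once particles of infinite size are allowed, the equation preserves the stochastic order, so the solution started from infinite size dominates all others. This solution is self-similar, and one integration shows that it has finite mean. The argument also gives a convergence rate, convergence in total variation, convergence of all moments, and uniqueness of mass-conserving solutions.

## 1. Introduction

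Fix $k>0$. Consider the coagulation–fragmentation equation for a size distribution $f$ with coagulation kernel $K(x,y)=xy$, breakup rate $a(x)=kx$ and daughter distribution $b(x|y)=1/x$. The mass distribution $\nu=xf$ satisfies

$$
\partial_t\nu(t,x)=\frac x2\int_0^x\nu(t,x-y)\nu(t,y)\,dy-x\nu(t,x)\int_0^\infty\nu(t,y)\,dy-kx\nu(t,x)+k\int_x^\infty\nu(t,y)\,dy .
$$

Write $\langle\theta,\mu\rangle=\int\theta\,d\mu$. As in [8], a *weak solution* with initial condition $\nu^{in}$ is a weakly continuous family $(\nu_t)_{t\ge0}$ of finite nonnegative measures on $(0,\infty)$ such that

$$
\begin{aligned}
\langle\theta,\nu_t\rangle=\langle\theta,\nu^{in}\rangle&+\int_0^t\!\!\iint x\,[\theta(x+y)-\theta(x)]\,\nu_\tau(dx)\,\nu_\tau(dy)\,d\tau\\
&+k\int_0^t\!\!\int\Big[\int_0^x\theta(u)\,du-x\theta(x)\Big]\nu_\tau(dx)\,d\tau
\end{aligned}\tag{1}
$$

for all $t>0$ and all compactly supported $\theta\in C([0,\infty))$. Put $M(t,x)=\nu_t((0,x])$.

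**Theorem A** (Laurençot and van Roessel [8]). *Let $\nu^{in}$ be any probability measure on $(0,\infty)$. There is a weak solution with initial condition $\nu^{in}$ that has the following properties.*

1. *It conserves mass: $\nu_t((0,\infty))=1$ for all $t\ge 0$.*
2. *The moment $\int x\,\nu_t(dx)$ is finite for all $t>0$, and*
$$\int x\,\nu_t(dx)\sim\frac{e^{1/k}-1}{t}\qquad\text{as }t\to\infty .$$
3. *There is a probability measure $\nu_\star$ on $(0,\infty)$, depending only on $k$, such that*
$$\lim_{t\to\infty}M(t,x/t)=M_\star(x):=\nu_\star((0,x])\qquad\text{for every }x>0 .$$

*The Laplace transform of $\nu_\star$ is $1+s-kW\big(\frac sk e^{(1+s)/k}\big)$, where $W$ is the inverse of $w\mapsto we^w$ on $[0,\infty)$.*

### Previous work

Part 2 answered a conjecture of Vigil and Ziff [13]. The proof in [8] is the only proof of Theorem A that I know of. It takes the Laplace transform of the equation and solves the resulting singular first-order PDE by characteristics. It then analyses the lifetime of the characteristics and inverts the characteristic map. A series of lemmas shows that the solution is completely monotone, so that Bernstein's theorem yields a measure. Parts 2 and 3 require two further, separate computations.

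Laurençot [6, 7] later constructed mass-conserving solutions and self-similar solutions for a larger class of critical coefficients by compactness methods. He also proved uniqueness under additional moment assumptions. These results require small mass, which in the present normalization means $k>\ln2$. Tran and Van [10] and Van [11] treat multiplicative coagulation with a constant binary fragmentation kernel. That is a different equation, and it has a critical mass.

### What is new

The contribution of this paper is the proof of Theorem A in Sections 2–4. We work with probability measures throughout, so characteristics, complete monotonicity and the return from transforms to measures all disappear. No compactness argument is needed either. Beyond elementary measure theory, we use only the contraction principle and Gronwall's lemma.

All three parts of Theorem A follow from the value of the mean of $\nu_\star$ and the single estimate

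$$
0\le M(t,x/t)-M_\star(x)\le e^{(1+k)x}\,M(0,x/t),\qquad t,x>0 .\tag{2}
$$

This estimate appears to be new. The following complements, which are not stated in [8], take a few lines each and are proved in Section 5.

**Theorem B.** *In the setting of Theorem A:*

- *(a) The mass-conserving weak solution is unique.*
- *(b) The image of $\nu_t$ under $x\mapsto tx$ converges to $\nu_\star$ in total variation as $t\to\infty$.*
- *(c) For every $p>0$, the moment $m_p=\int x^p\,\nu_\star(dx)$ is finite. The quantity $t^p\int x^p\,\nu_t(dx)$ is at most $m_p$ for all $t>0$, and tends to $m_p$ as $t\to\infty$.*

Several ideas in the proof come from elsewhere. Reading $\nu_t$ as the law of the size of a tagged particle is standard [1, 3]. Letting infinite particles interact with finite ones is the idea of Flory's model, in which the equation closes on bounded sizes; see [2, 9]. The integral form used in Lemma 2 goes back to Wild [14]. Rescaling a large-time limit into a limit of initial data, and using the solution with infinite data as a universal bound, are both familiar from the porous medium equation [4, 12]. We use the usual stochastic order, for which see [5]. The point here is that the present equation preserves this order and admits $\delta_\infty$ as an initial condition.

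## 2. The equation on $(0,\infty]$

Let $\mathcal P$ be the set of Borel probability measures on $(0,\infty]$. For $R>0$, let $\mathcal B_R$ be the set of bounded Borel functions on $(0,\infty]$ that are constant on $[R,\infty]$. For $\theta\in\mathcal B_R$ and $x,y\in(0,\infty]$, define

$$
A\theta(x,y)=\int_0^x\Big\{\theta(x+y)-\theta(x)+k\,[\theta(u)-\theta(x)]\Big\}\,du .
$$

The integrand vanishes when $R\le u<x$. Hence $A\theta$ is well defined and bounded, even for $x=\infty$. Moreover, with $c=(1+k)R$ and $x\wedge u=\min(x,u)$,

$$
A\theta(x,y)=c\,[T_R\theta(x,y)-\theta(x)],\qquad
T_R\theta(x,y):=\frac1c\int_0^R\Big[\theta\big(x+y\mathbf 1_{u<x}\big)+k\,\theta(x\wedge u)\Big]du .\tag{3}
$$

Here $x+y\mathbf 1_{u<x}$ means $x$ when $u\ge x$. The operator $T_R$ has three properties.

- **(T1)** If $0\le\theta\le1$, then $0\le T_R\theta\le1$.
- **(T2)** If $\theta$ is nondecreasing, then $T_R\theta$ is nondecreasing in each variable.
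- **(T3)** If $\theta\in\mathcal B_R$, then $T_R\theta$ belongs to $\mathcal B_R$ as a function of each variable.

Indeed, $T_R\theta$ is an average of values of $\theta$, which gives (T1). The two arguments $x+y\mathbf 1_{u<x}$ and $x\wedge u$ are nondecreasing in $x$ and $y$, which gives (T2). For $u<R$ and $\theta\in\mathcal B_R$, the integrand in (3) is unchanged when $x$ is replaced by $x\wedge R$ or $y$ by $y\wedge R$, which gives (T3).

Call a family $(\mu_t)_{t\ge0}$ in $\mathcal P$ an *$R$-solution* if

$$
\langle\theta,\mu_t\rangle=\langle\theta,\mu_0\rangle+\int_0^t\langle A\theta,\mu_\tau\otimes\mu_\tau\rangle\,d\tau\qquad\text{for all }\theta\in\mathcal B_R,\ t\ge0,\tag{4}
$$

the integrand being measurable. Call it an *extended solution* if it is an $R$-solution for every $R$. For probability measures with no mass at $\infty$, identity (4) is exactly identity (1).

Let $\mathcal I_R$ be the set of nondecreasing $\theta\in\mathcal B_R$ with $0\le\theta\le1$. Define the one-sided distance

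$$
d_R(\mu,\tilde\mu)=\sup_{\theta\in\mathcal I_R}\langle\theta,\mu-\tilde\mu\rangle\in[0,1].
$$

**Lemma 1 (comparison).** *Any two $R$-solutions satisfy*

$$d_R(\mu_t,\tilde\mu_t)\le e^{(1+k)Rt}\,d_R(\mu_0,\tilde\mu_0).$$

*In particular, if $\mu_0=\tilde\mu_0$, then $\mu_t$ and $\tilde\mu_t$ agree on $(0,R)$.*

*Proof.* Let $\theta\in\mathcal I_R$. By (T1)–(T3), $T_R\theta$ belongs to $\mathcal I_R$ in each variable. Since

$$
\mu\otimes\mu-\tilde\mu\otimes\tilde\mu=(\mu-\tilde\mu)\otimes\mu+\tilde\mu\otimes(\mu-\tilde\mu),\tag{5}
$$

we have $\langle T_R\theta,\mu\otimes\mu-\tilde\mu\otimes\tilde\mu\rangle\le2d_R(\mu,\tilde\mu)$.

Put $g(t)=e^{ct}d_R(\mu_t,\tilde\mu_t)$. The functions $t\mapsto\langle\theta,\mu_t-\tilde\mu_t\rangle$ are Lipschitz, uniformly in $\theta\in\mathcal I_R$, so $g$ is continuous. By (3) and (4), for almost every $t$,

$$
\frac d{dt}\Big(e^{ct}\langle\theta,\mu_t-\tilde\mu_t\rangle\Big)=ce^{ct}\langle T_R\theta,\mu_t\otimes\mu_t-\tilde\mu_t\otimes\tilde\mu_t\rangle\le2c\,g(t).
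$$

Integrating and taking the supremum over $\theta$ gives $g(t)\le g(0)+2c\int_0^tg$. Gronwall's lemma gives $g(t)\le e^{2ct}g(0)$, which is the stated inequality.

For the last assertion, apply the inequality in both directions and test with $\mathbf 1_{(x,\infty]}\in\mathcal I_R$ for $0\le x<R$. ∎

**Lemma 2 (existence).** *Every $\mu_0\in\mathcal P$ is the initial value of exactly one extended solution. We denote it by $(S_t\mu_0)_{t\ge 0}$.*

*Proof.* Uniqueness follows from Lemma 1.

For existence, fix $R$ and define $Q:\mathcal P\to\mathcal P$ by $\langle\theta,Q(\mu)\rangle=\langle T_R\theta,\mu\otimes\mu\rangle$ for all bounded Borel $\theta$. By (5), $Q$ is $2$-Lipschitz for the total variation norm $\|\cdot\|$. Consider the equation

$$
\mu_t=e^{-ct}\mu_0+\int_0^tce^{-c(t-\tau)}Q(\mu_\tau)\,d\tau .
$$

Its right side is an average of probability measures, so it defines a map of $C([0,\infty);\mathcal P)$ into itself. This map is a contraction for the complete metric $\sup_te^{-3ct}\|\mu_t-\tilde\mu_t\|$, because $\int_0^t2ce^{-4c(t-\tau)}d\tau\le\frac12$. The fixed point $\mu^R$ satisfies $\partial_t\mu^R_t=c\,[Q(\mu^R_t)-\mu^R_t]$. By (3), it is an $R$-solution.

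If $R'>R$, then $\mathcal B_R\subset\mathcal B_{R'}$, so $\mu^{R'}$ is also an $R$-solution. By Lemma 1, $\mu^{R'}_t=\mu^R_t$ on $(0,R)$. These restrictions therefore define a measure on $(0,\infty)$ of mass at most $1$. Put the missing mass at $\infty$ and call the result $\mu_t$.

The measures $\mu_t$ and $\mu^R_t$ agree on $(0,R)$ and give the same mass to $[R,\infty]$. By (3) and (T3), each term of (4) is the same for $\mu$ as for $\mu^R$. Thus $\mu$ is an $R$-solution for every $R$. ∎

**Scaling.** For $\lambda>0$, let $D_\lambda\mu$ be the image of $\mu$ under $x\mapsto\lambda x$. If $\theta_\lambda(x)=\theta(\lambda x)$, a change of variable gives $A\theta_\lambda(x,y)=\lambda^{-1}A\theta(\lambda x,\lambda y)$. Hence, if $(\mu_t)$ is an extended solution, so is $(D_\lambda\mu_{\lambda t})$. By uniqueness, $D_\lambda S_{\lambda t}=S_tD_\lambda$. In particular,

$$
D_tS_t=S_1D_t\qquad\text{for all }t>0 .\tag{6}
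$$

## 3. The solution started from infinity

Define

$$
\nu_\star=S_1\delta_\infty,\qquad F(x)=\nu_\star((x,\infty])\quad(x\ge0).
$$

Since $D_t\delta_\infty=\delta_\infty$, identity (6) shows that this solution is self-similar: $S_t\delta_\infty=D_{1/t}\nu_\star$ for $t>0$.

**Lemma 3.** *We have $\nu_\star(\{\infty\})=0$ and $\int_0^\infty F(x)\,dx=e^{1/k}-1$. The Laplace transform of $\nu_\star$ is the function stated in Theorem A.*

*Proof.* For $\theta=\mathbf 1_{(0,1]}$ we have

$$A\theta(x,y)=k\,\mathbf 1_{x>1}-x\,\mathbf 1_{x\le1<x+y}.$$

With this test function, (4) for the solution $S_t\delta_\infty=D_{1/t}\nu_\star$ reads

$$
\nu_\star((0,t])=\int_0^t\Big[kF(\tau)-\frac1\tau\int_{(0,\tau]}xF(\tau-x)\,\nu_\star(dx)\Big]d\tau .
$$

So the restriction of $\nu_\star$ to $(0,\infty)$ has a density $\varphi$, and for almost every $\tau>0$,

$$
\tau\varphi(\tau)+\int_0^\tau x\varphi(x)F(\tau-x)\,dx=k\tau F(\tau).\tag{7}
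$$

(This is the usual integrated equation for a self-similar profile; compare [7, Section 1].)

For $s>0$, let $L(s)=\int_0^\infty e^{-sx}\varphi(x)\,dx$ and $G(s)=\int_0^\infty e^{-sx}F(x)\,dx$. Both are finite and smooth, and both tend to $0$ as $s\to\infty$, because $\int\varphi\le1$ and $0\le F\le1$. Multiplying (7) by $e^{-s\tau}$ and integrating gives $L'(1+G)=kG'$. Hence

$$
L=k\ln(1+G).\tag{8}
$$

Let $s\downarrow0$. By monotone convergence,

$$
\nu_\star((0,\infty))=k\ln\Big(1+\int_0^\infty F(x)\,dx\Big).
$$

The left side is at most $1$, so $F$ is integrable. Since $F\ge\nu_\star(\{\infty\})$ everywhere, this forces $\nu_\star(\{\infty\})=0$. The left side therefore equals $1$, and $\int_0^\infty F=e^{1/k}-1$.

Finally, Fubini's theorem gives $sG=1-L$, so (8) becomes $se^{L/k}=1+s-L$. Thus $w=(1+s-L)/k>0$ satisfies $we^w=\frac ske^{(1+s)/k}$, which is the stated formula. ∎

## 4. Proof of Theorem A

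Set $\nu_t=S_t\nu^{in}$. Fix $t>0$ and $0<x<R$. By (6),

$$D_t\nu_t=S_1(D_t\nu^{in}),\qquad\text{while}\qquad\nu_\star=S_1\delta_\infty .$$

Every $\theta\in\mathcal I_R$ satisfies $0\le\theta(\infty)-\theta\le\mathbf 1_{(0,R)}$. Therefore

$$
d_R(D_t\nu^{in},\delta_\infty)=0,\qquad d_R(\delta_\infty,D_t\nu^{in})\le\nu^{in}((0,R/t)).
$$

Apply Lemma 1 at time $1$ in both directions, test with $\mathbf 1_{(x,\infty]}$, and let $R\downarrow x$. This gives

$$
0\le F(x)-\nu_t((x/t,\infty])\le e^{(1+k)x}\,\nu^{in}((0,x/t]),\tag{9}
$$

which is estimate (2).

**Existence and part 1.** By (9) and Lemma 3, $\nu_t(\{\infty\})\le\lim_{x\to\infty}F(x)=0$. So each $\nu_t$ is a probability measure on $(0,\infty)$. A compactly supported $\theta\in C([0,\infty))$, extended by $\theta(\infty)=0$, belongs to some $\mathcal B_R$. Hence (4) gives (1).

By (4) with $\theta=\mathbf 1_{(0,x]}$, the distribution function $M(t,x)$ is continuous in $t\ge0$ for each $x$. So $t\mapsto\nu_t$ is weakly continuous, and $(\nu_t)$ is a mass-conserving weak solution.

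**Part 3.** For every fixed $x>0$, the right side of (9) tends to $0$ as $t\to\infty$. The stated properties of $\nu_\star$ are in Lemma 3.

**Part 2.** By (9) and Lemma 3, for every $t>0$,

$$
t\int x\,\nu_t(dx)=\int_0^\infty\nu_t((x/t,\infty))\,dx\le\int_0^\infty F(x)\,dx=e^{1/k}-1 .
$$

The integrand in the middle is dominated by $F$ and converges to $F$ pointwise as $t\to\infty$. By dominated convergence, the left side tends to $e^{1/k}-1$. ∎

## 5. Proof of Theorem B

Nothing in this section is needed for Theorem A.

**(a)** Let $(\tilde\nu_t)$ be a mass-conserving weak solution with initial condition $\nu^{in}$, and fix $R$. Weak continuity makes $t\mapsto\tilde\nu_t$ a measurable kernel. By (3), when $\theta$ vanishes on $[R,\infty]$, each side of (4) is the integral of $\theta$ against a finite signed measure on $(0,R)$.

By (1), these two measures agree on continuous functions with compact support in $(0,R)$, so they are equal. Identity (4) also holds for constants, and hence on all of $\mathcal B_R$. Thus $(\tilde\nu_t)$ is an extended solution, and $\tilde\nu_t=S_t\nu^{in}$ by Lemma 2.

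**(b)** By (T1) and (T3), the proof of Lemma 1 remains valid when $\mathcal I_R$ is replaced by the set of all $\theta\in\mathcal B_R$ with $0\le\theta\le1$. Such functions satisfy $\theta(\infty)-\theta\le\mathbf 1_{(0,R)}$. For a Borel set $B\subset(0,\infty)$, argue as in Section 4 with the test function $\mathbf 1_{B\cap(0,R)}$. This gives

$$
\nu_\star(B)-D_t\nu_t(B)\le e^{(1+k)R}\,\nu^{in}((0,R/t))+\nu_\star([R,\infty)).
$$

Replacing $B$ by its complement gives the same bound for the absolute value. Take the supremum over $B$, let $t\to\infty$, and then let $R\to\infty$.

**(c)** We have $m_p=p\int_0^\infty x^{p-1}F(x)\,dx$, and $m_1<\infty$ by Lemma 3. Multiply (7) by $\tau^n$, where $n\ge0$ is an integer, and integrate. Tonelli's theorem gives

$$
\frac{k\,m_{n+2}}{n+2}=m_{n+1}+\sum_{j=0}^n\binom nj\frac{m_{j+1}\,m_{n-j+1}}{n-j+1}.
$$

By induction all integer moments are finite, and hence $m_p<\infty$ for all $p>0$. Since

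$$
t^p\int x^p\,\nu_t(dx)=p\int_0^\infty x^{p-1}\,\nu_t((x/t,\infty))\,dx,
$$

the bound and the limit follow from (9) and dominated convergence. ∎
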